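\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}{\tilde{t}_1}
\newcommand{\A}{{\cal A}}
\newcommand{\Ord}{{\cal O}}
\newcommand{\T}{{\bf T}}
\newcommand{\as}{\alpha_s}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\dt}{\!\cdot\!}

\begin{document}

\begin{center}
{\large\bf QCD Corrections to Higgs Boson Production in Association}

\vspace*{3mm}

{\large\bf with Heavy Scalar Top Quarks at Proton Colliders}

\vspace*{6mm}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace*{6mm}

\begin{abstract}
\noindent
We derive QCD corrections to the process $pp\to\st\st^*h$ when the Higgs boson
energy $\omega$ is small compared with the top squark mass $m$. The
differential cross section equals a simple kinematical factor times the cross
section for the production of a pair of \emph{heavier} squarks, whose mass is
fixed by the event, plus two $\Ord(\as)$ terms which we give in closed form.
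At next--to--leading order this relation includes all corrections linear in
$\omega/m$, and at leading power it holds to all orders in $\as$. At the Born
level it is exact for $q\bar q$ annihilation, and we obtain the exact remainder
for $gg$ fusion. The derivation extends the soft Higgs theorem for massive
colored scalars to subleading power at one loop.
\end{abstract}

\newpage

In the Minimal Supersymmetric Standard Model (MSSM), the scalar partners of the
top quark supply the radiative corrections which raise the mass of the lightest
Higgs boson to $M_h=125$ GeV. For squarks near the TeV scale this calls for a
large mixing parameter $\tilde A_t$, which also enters the coupling of $h$ to
the lighter top squark. Writing ${\cal L}=-\lambda\,h\,\st^*\st$, one has at
tree level in the decoupling regime
\begin{equation}
\lambda=(\sqrt2G_F)^{1/2}\left(2m_t^2-m_t|\tilde A_t\sin2\theta_{\tilde t}|
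\right)+\mbox{$D$--terms}.
\end{equation}

Djouadi, Kneur and Moultaka \cite{DKM} proposed to measure this coupling in the
reaction
\begin{equation}
pp\to\st(p_1)\,\st^*(p_2)\,h(k)+X ,
\label{proc}
\end{equation}
and calculated its cross section at leading order (LO). The squared amplitudes
and further LO studies can be found in Refs.~\cite{DKM2,others}. We know of no
published calculation of the QCD corrections to (\ref{proc}). Squark pair
production, in contrast, is known at next--to--leading order (NLO)
\cite{NLO,NLOdiff} and with soft gluon resummation at
next--to--next--to--leading logarithmic (NNLL) accuracy \cite{PIM,NNLL}.

\medskip

The kinematics of the process has changed since it was proposed. For a light
neutralino, the LHC limits on $m\equiv m_{\st}$ now reach 1.3 TeV \cite{CMS}, so
that $M_h/m\sim0.1$, and the falling parton luminosities disfavor very energetic
Higgs bosons. It is then natural to expand in the Higgs boson momentum. For
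$t\bar th$ production, the leading term of this expansion was obtained through
two loops by Catani et al.\ \cite{Catani}, and through three loops in
Ref.~\cite{Devoto}; it is also the term used in the recent Ref.~\cite{Biello}.
Its error is linear in the Higgs boson energy. The next term is known at tree
level, as a differential operator acting on the non--radiative amplitude
\cite{geo}, which combines Low's theorem \cite{Low} with the Higgs low--energy
theorems \cite{LET}. To our knowledge, its loop corrections have not been
derived for massive colored emitters.

\medskip

In this letter, we obtain this term at one loop for top squarks, add the real
corrections, and arrive at the NLO cross section for (\ref{proc}) with an error
which is quadratic in the Higgs boson energy. The result has two parts.

\medskip

$(i)$ Each $\st\st^*h$ configuration defines a pair of heavier on--shell
squarks. Let $P=p_1+p_2+k$, $M^2=P^2$ and, for $a=1,2$,
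\begin{equation}
\delta_a=(p_a+k)^2-m^2,\qquad
\frac1\Delta=\frac1{\delta_1}+\frac1{\delta_2},\qquad
w_a=\frac{\Delta}{\delta_a}.
\end{equation}
The weights $w_a$ are positive and add up to one. We share the Higgs boson
momentum accordingly:
\begin{equation}
\hat p_a=p_a+w_ak,\qquad \hat p_1+\hat p_2=P,\qquad
\hat p_1^2=\hat p_2^2=m^2+\Delta-w_1w_2M_h^2\equiv\hat m^2 .
\label{map}
\end{equation}
The last relation is exact, since
$\hat p_a^2=m^2+w_a(\delta_a-M_h^2)+w_a^2M_h^2$. We will show that the amplitude
$\A_h$ with the Higgs boson is $\lambda/\Delta$ times the pair production
amplitude $\A_0(\hat p_1,\hat p_2;\hat m)$, up to a universal one--loop term,
eqs.~(\ref{amp})--(\ref{S}), and to corrections of second order in $k$.

\medskip

$(ii)$ In the cross section, real gluon emission cancels all of this universal
term except for a Coulomb--like piece. To write it, we introduce
\begin{equation}
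v_a=\frac{p_a}{m},\quad E_a=v_a\dt k,\quad k_a=k-E_av_a,\quad
c=\cosh\vartheta=v_1\dt v_2,\quad s=\sinh\vartheta ,
\end{equation}
and the transverse mass of the $h$ boson with respect to the squark axis in the
rest frame of the pair, $M_T^2=(2cE_1E_2-E_1^2-E_2^2)/s^2$. With
$\hat\beta=(1-4\hat m^2/M^2)^{1/2}$, the hadronic cross section, inclusive over
QCD radiation, is
\begin{align}
\frac{d\sigma(\st\st^*h)}{dM^2\,d\delta_1\,d\delta_2}
=\frac{\lambda^2}{16\pi^2M^2\hat\beta\,\Delta^2}\bigg[&
\left(1+\frac{\as}{12\pi}\frac{\Delta}{m^2}\right)
\frac{d\sigma_{\rm pair}(\hat m)}{dM^2}\nonumber\\
&+\frac{\pi\as M_T^2}{m\,s\,(E_1+E_2)}
\left(\frac16\frac{d\sigma_{\bf 8}(\hat m)}{dM^2}
-\frac43\frac{d\sigma_{\bf 1}(\hat m)}{dM^2}\right)\bigg].
\label{main}
\end{align}
Here $d\sigma_{\rm pair}(\hat m)/dM^2$ is the QCD--corrected invariant mass
distribution of a pair of squarks of pole mass $\hat m$, in the usual scheme
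where the squark is decoupled from $\as$ and from the parton densities;
$\sigma_{\bf 1}$ and $\sigma_{\bf 8}$ are the color singlet and octet parts of
its Born term. Let all components of $k$, and hence $M_h$, be of order
$\omega\ll m$, with $M/m$ and $\vartheta>0$ fixed. Then, up to logarithms, the
relative error of eq.~(\ref{main}) is
\begin{equation}
\Ord(\omega^2/m^2)\ \ \mbox{at LO and NLO},\qquad
\Ord(\omega/m)\ \ \mbox{in each higher order in $\as$}.
\label{err}
\end{equation}

\medskip

We work in QCD with one stable top squark, the other superpartners being
decoupled, and we keep, as in Ref.~\cite{DKM}, the terms of order $\lambda^2$ in
the cross section. [Diagrams in which $h$ couples to a loop of other particles,
such as top quarks, form a separate gauge invariant set with different
couplings, and are not included.] The squark mass is the pole mass. In terms of
the bare parameters $\lambda_0$ and $m_0$, the coupling is defined by
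\begin{equation}
\lambda=\lambda_0\,\frac{\partial m^2}{\partial m_0^2},
\label{lam}
\end{equation}
i.e.\ as the response of $m^2$ to a constant Higgs field. It is finite because
$\lambda_0$ and $m_0^2$ multiply the same operator. Its relation to the
$\overline{\rm MS}$ coupling $\bar\lambda$ follows by differentiating the pole
mass, which is known to two loops \cite{Martin}; the one--gluon term gives
$\lambda=\bar\lambda(\mu)[1+\frac{\as}{3\pi}(4-3\ln\frac{m^2}{\mu^2})]$.

\medskip

We begin with the tree level. Let $\Gamma(P_1,P_2;m^2)$ be the amputated
amplitude for two off--shell squarks with $P_1+P_2=P$ and any number of
on--shell massless partons, whose momenta $q_j$ are held fixed. Attaching a
Higgs boson of zero momentum to a squark propagator amounts to applying
$\lambda\,\partial/\partial m^2$. Adding the emissions from the external lines,
\begin{equation}
\A_h=\frac\lambda\Delta\left[w_1\Gamma(p_1+k,p_2)+w_2\Gamma(p_1,p_2+k)
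+\Delta\frac{\partial\Gamma}{\partial m^2}+\Ord(k^2)\right].
\label{tree}
\end{equation}
Now expand the bracket around the on--shell point
$(\hat p_1,\hat p_2;\hat m^2)$. The momentum $P_1$ is displaced by $w_2k$ in the
first term and by $-w_1k$ in the second, so the momentum derivatives cancel. The
squared mass is displaced by $-\Delta+\Ord(k^2)$ in both, which cancels the
third term. Hence
\begin{equation}
\A_h=\frac\lambda\Delta\left[\A_0(\hat p_1,\hat p_2;\hat m)+\Ord(k^2)\right].
\label{shift}
\end{equation}

For the Born processes, the remainder can be found for any $k$ and $M_h$. The
diagram for $q\bar q$ annihilation is a first degree polynomial in $P_1$ and does
not depend on $m$, so that eq.~(\ref{shift}) is exact. The same is true of the
contact and three--gluon diagrams of $gg$ fusion. Choosing gluon polarizations
with $\varepsilon_i\dt q_1=\varepsilon_i\dt q_2=0$, what is left of $\Gamma$ is
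\begin{equation}
-4g_s^2\,T^AT^B\,\frac{(\varepsilon_1\dt P_1)(\varepsilon_2\dt P_1)}
{(P_1-q_1)^2-m^2}
\end{equation}
and the term with the two gluons exchanged. Set $x_i=\varepsilon_i\dt p_1$,
$y_i=\varepsilon_i\dt(p_1+k)$, $t_i=-2p_i\dt q_i$ and
$\hat t=-2\hat p_1\dt q_1=w_1t_2+w_2t_1-\Delta$. The three Higgs boson
insertions, minus the shifted amplitude, give
\begin{align}
&\frac{w_1y_1y_2}{t_2}+\frac{w_2x_1x_2}{t_1}+\frac{\Delta\,x_1y_2}{t_1t_2}
-\frac{(w_2x_1+w_1y_1)(w_2x_2+w_1y_2)}{\hat t}\nonumber\\
&\qquad=\frac{w_1w_2}{t_1t_2\hat t}\,
\big[t_1y_1-(t_2-\delta_1)x_1\big]\big[(t_1-\delta_2)y_2-t_2x_2\big],
\end{align}
as one sees by comparing the coefficients of the four monomials in $x_i,y_i$.
Since $t_2-\delta_1=t_1-2k\dt q_1$ and $t_1-\delta_2=t_2-2k\dt q_2$, the two
brackets are $t_1e_{11}$ and $t_2e_{22}$, where
$e_{ia}=\varepsilon_i\dt k-(q_i\dt k)(\varepsilon_i\dt p_a)/(q_i\dt p_a)$ is
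gauge invariant. The ten $gg$ diagrams of Ref.~\cite{DKM} therefore sum exactly
to
\begin{equation}
\A_h^{gg}=\frac\lambda\Delta\left[\A_0^{gg}(\hat p_1,\hat p_2;\hat m)
+2g_s^2w_1w_2\left(T^AT^B\,\frac{e_{11}e_{22}}{\hat p_1\dt q_1}
+T^BT^A\,\frac{e_{21}e_{12}}{\hat p_1\dt q_2}\right)\right].
\label{gg}
\end{equation}
In the rest frame of squark $a$ one finds
$|e_{ia}|\le\kappa_a\equiv(E_a^2-M_h^2)^{1/2}$. Moreover $w_1w_2\le1/4$ and
$\hat p_1\dt q_i\ge\hat m^2/2$. The coefficient of each color structure in the
remainder is thus at most $g_s^2\kappa_1\kappa_2/\hat m^2$, and it vanishes at the
production threshold for any value of $M_h$.

\medskip

We turn to the virtual corrections. We use dimensional regularization,
$d=4-2\epsilon$, and the expansion by regions \cite{regions}, as was done for
soft photons and gluons in Refs.~\cite{LBKloop}. A squark propagator next to an
external line has the denominator $(p_a+k+\ell)^2-m^2$, with $\ell$ the loop
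momentum. It can be expanded in $k$ when $\ell$ is hard, $\ell\sim m$, and also
when $\ell$ is energetic and collinear to a massless parton. The Higgs boson does
not couple to massless lines, so the collinear regions contain no scale and
vanish. This leaves the hard region and the soft region, $\ell\sim\omega$.

\medskip

In the hard region all one--particle irreducible functions are power series in
$k$ and in the squark virtualities. The argument leading to eq.~(\ref{shift})
then carries over, once the external lines are accounted for. Write the bare
squark propagator as $Z(p^2,m^2)/(p^2-m^2)$, with residue $Z\equiv Z(m^2,m^2)$,
and let $z_p$ and $z_m$ be the on--shell derivatives of $\ln Z(p^2,m^2)$ with
respect to its two arguments. At $k=0$, the $h\st\st^*$ vertex is obtained by
applying $-\lambda_0\partial/\partial m_0^2=-\lambda\,\partial/\partial m^2$ to
the inverse propagator. By charge conjugation the vertex is symmetric in the two
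squark virtualities, so to first order it can be evaluated at their average,
$p^2=m^2+\delta_a/2$. The product of the vertex and the adjacent propagator is
then
\begin{equation}
\frac\lambda Z\left[1+\frac{\delta_a}2(z_m-z_p)\right]
\frac{Z}{\delta_a}\,\big[1+\delta_az_p\big]
=\frac{\lambda}{\delta_a}+\frac\lambda2\,\frac{d\ln Z}{dm^2}+\Ord(k).
\label{leg}
\end{equation}
The last term is the mass derivative of the factor $\sqrt Z$ which multiplies
this line in $\A_0$.

The Higgs boson can also be emitted from a squark loop on an external gluon
line. If $\Pi$ is the squark vacuum polarization at zero momentum, this loop
gives the vertex $-\frac14\lambda\Pi'hG_{\mu\nu}^2$, with
$\Pi'=\partial\Pi/\partial m^2$ \cite{LET}. For an incoming gluon of momentum
$q$, with $q'=q-k$, its effect is to replace the polarization vector by
\begin{equation}
-\lambda\Pi'\,\frac{(q\dt q')\,\varepsilon^\mu-(\varepsilon\dt q')\,q^\mu}
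{q'^2}.
\end{equation}
The $q^\mu$ term is $\Ord(k)$ by the Ward identity of the Born amplitude, and
$q\dt q'/q'^2=\frac12+\Ord(k)$. One obtains $-\frac12\lambda\Pi'$, which is
again $\lambda$ times the logarithmic mass derivative of the external line
factor, here $(1+\Pi)^{-1/2}$.

All other insertions give $\lambda\,\partial\Gamma/\partial m^2$. Thus
eq.~(\ref{tree}) holds in the hard region, with $\Gamma$ multiplied by all its
external line factors. On shell this product is the complete amplitude $\A_0$,
whose other regions are scaleless. The hard region is therefore given by
eq.~(\ref{shift}), with the one--loop $\A_0$ taken at the same bare gauge
coupling. Since the coupling with the squark decoupled obeys
$1/\as=1/\as^{\rm full}+\ln(\mu^2/m^2)/24\pi$, this means that in
$\A_0(\hat m)$ one must use
\begin{equation}
\hat\as=\as\left[1+\frac{\as}{24\pi}\frac{\Delta}{m^2}\right].
\label{ahat}
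\end{equation}

\medskip

In the soft region, an integral has a scale only if the gluon is attached to the
external squark line which emits the Higgs boson. Let the gluon carry the
outgoing momentum $\ell$, and set $\delta_\ell=2p_a\dt\ell+\ell^2$ and
$D=(p_a+k+\ell)^2-m^2=\delta_a+\delta_\ell+2k\dt\ell$. The two orders of
emission add up to
\begin{equation}
\frac{(2p_a+\ell)^\mu}{\delta_\ell D}+\frac{(2p_a+2k+\ell)^\mu}{\delta_aD}
=\frac1{\delta_a}\left[\frac{(2p_a+\ell)^\mu}{\delta_\ell}+R_a^\mu\right],
\label{split}
\end{equation}
\begin{equation}
R_a^\mu=\frac2D\left[k^\mu-(2p_a+\ell)^\mu\frac{k\dt\ell}{\delta_\ell}\right]
\simeq\frac{1}{m\,(E_a+v_a\dt\ell)}
\left[k_a^\mu-v_a^\mu\,\frac{k_a\dt\ell}{v_a\dt\ell}\right],
\label{R}
\end{equation}
with $v_a\dt\ell\to v_a\dt\ell+i0$. The first term in the bracket of
eq.~(\ref{split}) does not contain $k$ and leads to scaleless integrals. The
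current $R_a$ is conserved, $\ell\dt R_a=0$, and is already of relative order
$\omega/m$. It is therefore enough to use its approximate form, and to attach the
other end of the gluon to an external line in the eikonal approximation.

If this line is the squark $a$ itself, the vertex and self--energy diagrams
combine through eq.~(\ref{split}) into an integral of $v_a\dt R_a/\ell^2$. This
is odd in the components of $\ell$ orthogonal to $v_a$, and vanishes. Any other
line, with direction $u$ and color operator $\T_u$ \cite{CS}, multiplies the Born
amplitude $\A_0^{(0)}$ by $(\lambda/\delta_a)\,g_s^2\,\T_a\dt\T_u\,J_a(u)$, where
\begin{equation}
J_a(u)=\int_\ell\frac{R_a\dt u}{-u\dt\ell\pm i0},\qquad
\int_\ell\equiv\left(\frac{\mu^2e^{\gamma_E}}{4\pi}\right)^{\epsilon}
\int\frac{d^d\ell}{(2\pi)^d}\frac{-i}{\ell^2+i0},
\label{J}
\end{equation}
and the upper (lower) sign is for an outgoing (incoming) line. Two scalar
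integrals are needed:
\begin{equation}
B=\int_\ell\frac1{E_a+v_a\dt\ell+i0},\qquad
I=\int_\ell\frac1{(E_a+v_a\dt\ell+i0)(-u\dt\ell\pm i0)} .
\end{equation}
By partial fractions, and up to a scaleless term, the bracket in the last form of
eq.~(\ref{R}) can be replaced by $k_a^\mu+v_a^\mu\,k_a\dt\ell/E_a$. The integral
$I^\mu$, defined as $I$ with $\ell^\mu$ in the numerator, is a combination of
$v_a^\mu$ and $u^\mu$ fixed by $v_{a\mu}I^\mu=-E_aI$ and $u_\mu I^\mu=-B$. Using
$k_a\dt v_a=0$, we get
\begin{equation}
J_a(u)=\frac{k_a\dt u}{m}\;
\frac{(v_a\dt u)\,B/E_a-u^2I}{(v_a\dt u)^2-u^2}.
\label{Jred}
\end{equation}
Thus $I$ is required only when $u=v_b$ is the velocity of the other squark.

In that case we write
$1/(-u\dt\ell+i0)=1/(-u\dt\ell-i0)-2\pi i\,\delta(u\dt\ell)$, and correspondingly
$I=I_g+I_C$. In $B$ and $I_g$, only the gluon propagator has a pole in the upper
half of the $\ell^0$ plane. We take its residue in the rest frame of $v_a$ and use
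\begin{equation}
\int_0^\infty\frac{dl\;l^{-2\epsilon}}{l+y}
=\frac{\pi\,y^{-2\epsilon}}{\sin2\pi\epsilon}
\label{rad}
\end{equation}
at $y=-E_a-i0$. With $L_a=1/\epsilon+\ln(\mu^2/4E_a^2)$ and
$z=1-e^{-2\vartheta}$, this gives, up to $\Ord(\epsilon)$,
\begin{align}
8\pi^2\frac B{E_a}&=\int_{-1}^1\frac{dx}2
\left[L_a+2\pi i-\ln\frac{1-x^2}4\right]=L_a+2+2\pi i,\\
8\pi^2I_g&=\int_{-1}^1\frac{dx}{2(c-sx)}
\left[L_a+2\pi i-\ln\frac{1-x^2}4\right]
=\frac{\vartheta(L_a+2\pi i)+\Li(z)+\vartheta^2}{s}.
\end{align}
In $I_C$ we go to the rest frame of $u$ and exponentiate the squark propagator.
The integral over the spatial momentum is then the Coulomb potential in $d-1$
dimensions, at the distance $s\tau$:
\begin{equation}
I_C=-i\left(\frac{\mu^2e^{\gamma_E}}{4\pi}\right)^{\epsilon}
\int_0^\infty d\tau\,e^{iE_a\tau}\,
\frac{\Gamma(\frac12-\epsilon)}{4\pi^{3/2-\epsilon}(s\tau)^{1-2\epsilon}}
=\frac{\pi^2-i\pi\,[L_a+\ln4s^2]}{8\pi^2s}.
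\label{IC}
\end{equation}

Adding the two regions, the amplitude through one loop is
\begin{equation}
\A_h=\frac\lambda\Delta\left[\A_0(\hat p_1,\hat p_2;\hat m,\hat\as)
+\frac{\as}{2\pi}\,{\bf S}\,\A_0^{(0)}+\Ord(\omega^2/m^2)\right],
\label{amp}
\end{equation}
where, with $b\ne a$ and $j$ running over the massless partons,
\begin{align}
{\bf S}=\sum_{a=1,2}\frac{w_a}m\bigg\{&(L_a+2+2\pi i)
\bigg[\sum_j\T_a\dt\T_j\,\frac{k_a\dt q_j}{v_a\dt q_j}
+\T_1\dt\T_2\,\frac{c\;k_a\dt v_b}{s^2}\bigg]\nonumber\\
&-\T_1\dt\T_2\,\frac{k_a\dt v_b}{s^3}
\Big[(\vartheta-i\pi)L_a+\Li(z)+\vartheta^2+\pi^2-2\pi i\ln z\Big]\bigg\}.
\label{S}
\end{align}
This holds for any number of well separated massless partons.

\medskip

The infrared poles provide an independent check. For any one--loop amplitude
with two outgoing massive particles, the poles which depend on their velocities
are given by \cite{poles}
\begin{equation}
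-\frac{\as}{2\pi\epsilon}\bigg[\T_1\dt\T_2\,(\vartheta-i\pi)\coth\vartheta
+\sum_{a,j}\T_a\dt\T_j\ln(v_a\dt q_j)\bigg]
\label{IR}
\end{equation}
acting on the Born amplitude. The first term of eq.~(\ref{amp}) has these poles
at the shifted velocities $\hat p_a/\hat m=v_a+w_ak_a/m+\Ord(k^2)$, whereas $\A_h$
must have them at the true ones. Since
$d[(\vartheta-i\pi)\coth\vartheta]/dc=c/s^2-(\vartheta-i\pi)/s^3$, the pole of
$\frac{\as}{2\pi}{\bf S}$ is exactly minus the variation of (\ref{IR}) under this
shift, as it should be.

\medskip

We now add the real corrections, at fixed $M^2$, $\delta_1$ and $\delta_2$. The
phase space of the extra parton has the same two regions. In the hard region,
the tree level relation (\ref{shift}) applies to all the $gg$, $q\bar q$, $qg$
and $\bar qg$ channels. In the soft region, the parton densities and the hard
amplitude are expanded in $\ell$, and again only the terms containing $R_a$ have
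a scale. At relative order $\omega/m$ this leaves the interference of $R_a$ with
the eikonal currents. It has the same color structure as the virtual term, and
amounts to adding to $J_a(u)$ the integral $-\int d\phi\;R_a(\ell)\dt u/(u\dt\ell)$
over the one--gluon phase space $d\phi$.

The gluon pole contribution to $J_a(u)$ is the same integral with $R_a(-\ell)$
in place of $R_a(\ell)$. The bracket in the last form of eq.~(\ref{R}) is even in
$\ell$ and depends only on its direction. The two terms therefore have the same
angular integral, which is finite also for $u^2=0$ because $\ell\dt R_a=0$. By
eq.~(\ref{rad}), their energy integrals add up to
\begin{equation}
\int_0^\infty dl\,l^{-2\epsilon}\left[\frac1{E_a+l}+\frac1{E_a-l+i0}\right]
=-i\pi+\Ord(\epsilon).
\end{equation}
Imaginary terms do not contribute to the NLO cross section, since the operators
$\T_a\dt\T_u$ are hermitian. All that survives is ${\rm Re}\,I_C=1/(8s)$.
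Inserting it in eq.~(\ref{Jred}), and using $k_a\dt v_b=E_b-cE_a$ and
$w_a\simeq E_b/(E_1+E_2)$, the complete soft correction to the squared amplitude,
relative to the Born term, is
\begin{equation}
-\frac{\pi\as}{m\,s^3}\;\T_1\dt\T_2\sum_aw_a\,k_a\dt v_b
=\frac{\pi\as M_T^2}{m\,s\,(E_1+E_2)}\;\T_1\dt\T_2 ,
\label{coul}
\end{equation}
with $\T_1\dt\T_2=-4/3$ for a singlet and $1/6$ for an octet pair.

It remains to integrate over the angles. In the rest frame of $P$, the variables
$\delta_1$ and $\delta_2$ fix the three momenta up to a common rotation. The
three--body phase space is $d\delta_1d\delta_2/(128\pi^3M^2)$ times the average
over this rotation, under which the direction of $\hat p_1$ is uniformly
distributed. The two--body phase space for mass $\hat m$ is $\hat\beta/8\pi$
times the average over that direction. The ratio of the two, multiplied by
$\lambda^2/\Delta^2$, is the prefactor of eq.~(\ref{main}), whatever the other
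partons do. The hard virtual and real terms, together with the collinear
counterterms, then add up to the finite NLO distribution
$d\sigma_{\rm pair}(\hat m)/dM^2$. Eq.~(\ref{ahat}) supplies the factor
$1+\as\Delta/(12\pi m^2)$ and eq.~(\ref{coul}) the second line. This establishes
eq.~(\ref{main}) at NLO.

\medskip

The finite term (\ref{coul}) can be checked at small $s$. The pair cross section
contains the Sommerfeld correction $-\pi\as\T_1\dt\T_2/\sinh\hat\vartheta$, where
$\hat\vartheta$ is the relative rapidity of the shifted squarks. From the shifted
velocities,
\begin{equation}
\frac1{\sinh\hat\vartheta}=\frac1s+\frac{c\,M_T^2}{m\,s\,(E_1+E_2)}+\Ord(k^2).
\end{equation}
For $c\to1$ the second term is cancelled by (\ref{coul}). The Coulomb singularity
of eq.~(\ref{main}) is therefore governed by the true relative velocity of the
squarks, as it must be.

\medskip

Beyond NLO we need only the leading power, and the argument is that of
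Refs.~\cite{Catani,Devoto} in effective theory form. A squark of velocity $v$ is
described at the scale $\omega$ by the Lagrangian
$\phi_v^\dagger(iv\dt D-\lambda h/2m)\phi_v$. The coefficient of $h$ is exact
by eq.~(\ref{lam}). Every other operator linear in $h$, including
$hG_{\mu\nu}^2$ and emission from the production vertex, has a further power of
$1/m$. As $h$ is colorless, the substitution
\begin{equation}
\phi_v(x)\to\exp\left[\frac{i\lambda}{2m}\int_0^\infty d\tau\,h(x+v\tau)\right]
\phi_v(x)
\end{equation}
removes it from the Lagrangian and leaves the gluon interactions unchanged. The
Higgs field reappears at the production vertex, where it gives the factor
$\sum_a\lambda/(2mE_a)\simeq\lambda/\Delta$ for any number of loops and of
emitted partons. With the phase space relation above, this gives the second
statement of eq.~(\ref{err}).

\medskip

Let us now discuss the consequences. Since the Born term is known exactly from
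eq.~(\ref{gg}), the result is best used for the ratio $K$ of the NLO and LO
differential cross sections:
\begin{equation}
K_{\st\st^*h}=K_{\rm pair}(\hat m,M)+\frac{\as}{12\pi}\frac\Delta{m^2}
+\frac{\pi\as M_T^2\,\langle\T_1\dt\T_2\rangle}{m\,s\,(E_1+E_2)}
+\Ord\left(\as\frac{\omega^2}{m^2}\right).
\label{K}
\end{equation}
No logarithm of $m/\omega$ appears at this accuracy, although such logarithms are
present in the amplitude (\ref{S}). The color average is $1/6$ for $q\bar q$
annihilation. The $gg$ Born amplitude is proportional to
$\{T^A,T^B\}+\hat\beta\cos\theta\,[T^A,T^B]$, with $\theta$ the scattering angle,
which gives $\frac16-3/(7+9\hat\beta^2\cos^2\theta)$. Thus
$-11/42\le\langle\T_1\dt\T_2\rangle\le1/6$.

For illustration, take $m=1.2$ TeV, $E_1=E_2=250$ GeV, $\as=0.09$ and squarks of
velocity 0.6 in the rest frame of the pair [$c=17/8$, $s=15/8$]. Then
$\hat m=1.32$ TeV, the second term of eq.~(\ref{K}) is $5\times10^{-4}$, and the
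third is $0.010\,\langle\T_1\dt\T_2\rangle$. At this point, therefore, the terms
linear in $\omega/m$ are accounted for to better than $0.3\%$ by using the
$K$--factor for squarks of mass 1.32 TeV. Shifted momenta have been used in a
similar way for soft photons and gluons \cite{shifted}; for the Higgs boson, the
mass of the emitter must be shifted as well.

The same formula carries the NNLL results for the pair invariant mass
distribution \cite{PIM} over to the process (\ref{proc}), at leading power. It
is also useful for the measurement proposed in Ref.~\cite{DKM}: both sides of
eq.~(\ref{main}) involve the parton densities at the same invariant mass, and
$\lambda^2$ is the only parameter which does not already enter the prediction for
pair production.

The result has limits. It does not give the QCD corrections for hard Higgs
bosons, $\omega\sim m$, which also contribute to the total rate and for which a
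full one--loop calculation, e.g.\ with the tools of Ref.~\cite{NLOdiff}, is still
needed. The error estimate (\ref{err}) is not claimed to be uniform as
$\vartheta\to0$. Finally, we have not performed the numerical convolution with
parton densities.

\medskip

In summary, we have expressed the cross section for $pp\to\st\st^*h$ in terms of
that for a pair of heavier top squarks. At the Born level the relation is exact
up to the explicit remainder in eq.~(\ref{gg}). At NLO it holds up to terms
quadratic in the ratio of the Higgs boson energy to the squark mass, once two
terms known in closed form are added, and at leading power it holds to all
orders. For heavy top squarks, this takes the prediction of Ref.~\cite{DKM} beyond
the leading order in QCD, with a one--loop soft Higgs theorem that goes one
power beyond the eikonal approximation.

\begin{thebibliography}{99}

\bibitem{DKM} A.~Djouadi, J.-L.~Kneur and G.~Moultaka, Phys. Rev. Lett. 80
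(1998) 1830, hep-ph/9711244.

\bibitem{DKM2} A.~Djouadi, J.-L.~Kneur and G.~Moultaka, Nucl. Phys. B569 (2000)
53, hep-ph/9903218.

\bibitem{others} A.~Dedes and S.~Moretti, Phys. Rev. D60 (1999) 015007;
G.~B\'elanger, F.~Boudjema and K.~Sridhar, Nucl. Phys. B568 (2000) 3.

\bibitem{NLO} W.~Beenakker, M.~Kr\"amer, T.~Plehn, M.~Spira and P.M.~Zerwas,
Nucl. Phys. B515 (1998) 3.

\bibitem{NLOdiff} C.~Degrande, B.~Fuks, V.~Hirschi, J.~Proudom and H.-S.~Shao,
arXiv:1412.5589.

\bibitem{PIM} A.~Broggio, A.~Ferroglia, M.~Neubert, L.~Vernazza and L.L.~Yang,
JHEP 03 (2014) 066, arXiv:1312.4540.

\bibitem{NNLL} W.~Beenakker et al., JHEP 05 (2016) 153; SciPost Phys. Core 7
(2024) 072.

\bibitem{CMS} CMS Collaboration, Eur. Phys. J. C81 (2021) 970.

\bibitem{Catani} S.~Catani, S.~Devoto, M.~Grazzini, S.~Kallweit, J.~Mazzitelli
and C.~Savoini, Phys. Rev. Lett. 130 (2023) 111902, arXiv:2210.07846.

\bibitem{Devoto} S.~Devoto, M.~Grazzini, S.~Kallweit, J.~Mazzitelli and
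C.~Savoini, arXiv:2411.15340.

\bibitem{Biello} C.~Biello, C.~Savoini, C.~Signorile-Signorile and
M.~Wiesemann, JHEP 06 (2026) 070, arXiv:2603.06143.

\bibitem{geo} C.~Cheung, A.~Helset and J.~Parra-Martinez, arXiv:2111.03045;
M.~Derda, A.~Helset and J.~Parra-Martinez, arXiv:2403.12142.

\bibitem{Low} F.E.~Low, Phys. Rev. 110 (1958) 974.

\bibitem{LET} J.~Ellis, M.K.~Gaillard and D.V.~Nanopoulos, Nucl. Phys. B106
(1976) 292; M.A.~Shifman, A.I.~Vainshtein, M.B.~Voloshin and V.I.~Zakharov,
Sov. J. Nucl. Phys. 30 (1979) 711; B.A.~Kniehl and M.~Spira, Z. Phys. C69
(1995) 77.

\bibitem{Martin} S.P.~Martin, hep-ph/0502168.

\bibitem{regions} M.~Beneke and V.A.~Smirnov, Nucl. Phys. B522 (1998) 321.

\bibitem{LBKloop} T.~Engel, A.~Signer and Y.~Ulrich, arXiv:2112.07570;
M.~Czakon et al., arXiv:2307.02286 and arXiv:2510.21655.

\bibitem{CS} S.~Catani and M.H.~Seymour, Nucl. Phys. B485 (1997) 291.

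\bibitem{poles} S.~Catani, S.~Dittmaier and Z.~Tr\'ocs\'anyi, Phys. Lett. B500
(2001) 149; T.~Becher and M.~Neubert, Phys. Rev. D79 (2009) 125004.

\bibitem{shifted} V.~Del Duca, E.~Laenen, L.~Magnea, L.~Vernazza and
C.D.~White, arXiv:1706.04018; D.~Bonocore and A.~Kulesza, arXiv:2112.08329.

\end{thebibliography}

\end{document}
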